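\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ddim}{{\rm ddim}}
\newcommand{\lca}{{\rm lca}}

\title{Light, Reliable Spanners from One Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious \emph{$\nu$-reliable spanner} is a random graph on a metric space with
the following property: when a fixed set $B$ of points fails, distances are still
approximately preserved after giving up on only $\nu|B|$ further points in
expectation. Filtser, Gitlitz and Neiman proved that every $k$-HST has such a spanner
with stretch $2+\frac{2}{k-1}$ and lightness $\tilde O(\nu^{-1}\log\log n)^2$. Their
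proof rests on a heavy-path decomposition and an induction over it.

We give a short proof that needs neither. The points are put in one random order, and
each cluster is represented by its first few points. Reliability then follows from a
telescoping sum. The stretch and lightness are unchanged, and the size improves from
$n\cdot\tilde O(\nu^{-1}\log\log n)^2$ to $n\cdot\tilde O(\nu^{-1}\log\log n)$.

Applied to a single net-tree, the same argument also proves their theorem on doubling
metrics, with stretch $1+\eps$ and lightness
$\eps^{-O(\ddim)}\cdot\tilde O(\nu^{-2}\log n)$. It uses no partition covers or tree
covers, and gives the same saving in size.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(X,d)$ be a metric space on $n$ points, and let $H$ be a graph on $X$ in which an
edge $\{u,v\}$ has weight $d(u,v)$. If $d_H(u,v)\le t\cdot d(u,v)$ for all $u,v$, then
$H$ is a \emph{$t$-spanner}, and $t$ is its \emph{stretch}. Its cost is measured by its
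\emph{size}, the number of edges, and by its \emph{lightness}, the total weight $w(H)$
divided by the weight of a minimum spanning tree (MST) of $X$.

Bose, Dujmovi\'c, Morin and Smid \cite{BDMS13} asked for spanners that remain useful
after an arbitrary number of vertices fail. Buchin, Har-Peled and Ol\'ah \cite{BHO19}
showed that in Euclidean space the collateral damage can be kept to a small fraction of
the number of failures. They later obtained sparser spanners against an adversary who
does not see the random choices of the construction \cite{BHO20}. This is the model
considered here.

\begin{definition}[Oblivious reliable spanner]\label{def:reliable}
A random graph $H$ on $X$ is an \emph{oblivious $\nu$-reliable $t$-spanner} if for every
fixed \emph{attack} $B\subseteq X$ one can assign to each outcome $H$ a set
$B^+\supseteq B$ so that
\[
\E\,|B^+|\le(1+\nu)|B|
\qquad\text{and}\qquad
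d_{H\setminus B}(u,v)\le t\cdot d(u,v)\quad\text{for all }u,v\notin B^+ .
\]
Bounds on its size and lightness are required to hold for every outcome.
\end{definition}

The weight of reliable spanners was first studied by Filtser, Gitlitz and Neiman
\cite{FGN24}. Their main theorem gives light oblivious reliable spanners for
hierarchically well-separated trees ($k$-HSTs, Definition~\ref{def:hst}). They pass from
there to doubling, general and minor-free metrics by covering the metric with light
$k$-HSTs. They also show that lightness $\Omega(\nu^{-2})$ is necessary for
ultrametrics, and $\Omega(\nu^{-2}\log(\nu n))$ for the path. Our purpose is to give a
simpler proof of the main theorem, and of its application to doubling metrics.

\subsection{Our Results}
All bounds are expressed in terms of the sample size
\begin{equation}\label{eq:ell}
\ell=\left\lceil\frac6\nu\cdot\ln\frac{18\ln(en)}{\nu^2}\right\rceil
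=O\left(\nu^{-1}\log\frac{\log n}{\nu}\right)=\tilde O(\nu^{-1}\log\log n),
\end{equation}
which has the same order of magnitude as the one in \cite{FGN24}.
Table~\ref{tab:results} compares the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Family & Stretch & Lightness & Size in \cite{FGN24} & Size here & Ref\\ \hline
$k$-HST & $2+\frac2{k-1}$ & $O(\ell^2)$ & $O(\ell^2n)$ & $2\ell n$
 & Thm.~\ref{thm:hst}\\ \hline
$k$-HST, degree $\delta$ & $1+\frac2{k-1}$ & $O(\delta\ell^2)$ & $O(\delta\ell^2n)$
 & $(\delta+1)\ell n$ & Thm.~\ref{thm:degree}\\ \hline
Doubling & $1+\eps$ & $\eps^{-O(\ddim)}\ell^2\log n$ & $\eps^{-O(\ddim)}\ell^2n$
 & $\eps^{-O(\ddim)}\ell n$ & Thm.~\ref{thm:doubling}\\ \hline
\end{tabular}
\caption{\small Oblivious $\nu$-reliable spanners. The stretch and lightness columns
apply to both papers.}\label{tab:results}
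\end{table}

\paragraph{$k$-HSTs.} Theorem~\ref{thm:hst} is the main theorem of \cite{FGN24}
(Theorem~1 of the arXiv version), with a size bound smaller by a factor of order $\ell$.
Theorem~\ref{thm:degree} does the same for their bounded-degree variant.

\paragraph{Doubling Metrics.} Theorem~\ref{thm:doubling} recovers their lightness bound
directly. Its size depends on $n$ as $n\log\log n$. The earlier constructions of
\cite{BHO20,FL22}, which do not control the weight, have
$n\cdot\tilde O(\log\log n)^2$ edges for fixed $\eps$, $\nu$ and dimension.

\medskip
The proofs are self-contained. We do not revisit the other results of \cite{FGN24},
which concern general and minor-free metrics, the path, and lower bounds.

\subsection{Technical Overview}

\paragraph{The approach of \cite{FGN24}.} Each node of the HST is given a sample of
$\ell$ leaves from its subtree, and the samples of a parent and a child are joined by a
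bi-clique. A leaf can climb through these bi-cliques as long as none of its ancestors
has its whole sample in $B$. We keep this graph structure and its stretch and weight
analysis. We also keep the idea of writing off, at the outset, the subtrees that lie
almost entirely in $B$.

The difficulty is that a leaf may have $\Omega(n)$ ancestors, and with independent
samples each is a new opportunity to fail. To limit these opportunities, \cite{FGN24}
cut the tree into heavy paths, with a notion of heaviness that depends on $\nu$, and use
one sample per path. The damage is then bounded by an induction over the paths, with a
doubly logarithmic potential.

\paragraph{One random order.} We instead order all the leaves at random, and let the
sample of a node be the first $\ell$ leaves of its subtree. All the damage is accounted
for by the highest failed nodes. Such a node must have a different sample from its
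parent. If the two subtrees have $m$ and $m'\ge m$ leaves, this happens with probability
at most $\ell\ln(m'/m)$, \emph{independently} of whether the node fails. Along any
leaf-to-root path these bounds add up to $\ell\ln n$, whatever the depth of the tree.
That is the entire reliability argument (Lemma~\ref{lem:reliable}).

\paragraph{Doubling metrics.} The route in \cite{FGN24} starts from pairwise partition
covers, converts them into a light cover by bounded-degree HSTs, and takes a union of
spanners over the cover. Lemma~\ref{lem:reliable} concerns only the shape of a tree, so
we can apply it once, to a net-tree. We then build the usual net-tree spanner with each
net point replaced by the sample of its cluster.

\subsection{Related Work}
\paragraph{Reliable spanners.} Har-Peled, Mendel and Ol\'ah \cite{HMO23} handle the
uniform metric by joining every point to $O(\nu^{-1}\log\nu^{-1})$ random centers.
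Filtser and Le \cite{FL22} reduce many metrics to the path by means of locality-sensitive
orderings, and Elkin and Shabat \cite{ES26} recently returned to that reduction with new
HST covers. Nested random samples already appear in the tournament that \cite{BHO20} use
for the path. Discarding heavily attacked regions goes back to the shadows of
\cite{BHO19}.

\paragraph{Sampling from a common order.} Representing each set by its first elements in
one random order is the min-wise, or bottom-$k$, sampling of Cohen \cite{Coh97} and
Broder \cite{Bro97}; see also \cite{CK07}. It is classical that such a sample changes
only logarithmically often as the set grows \cite{Vit85,Coh97}. Our contribution is to
use this fact in place of the heavy-path argument.

\paragraph{Net-tree spanners.} The spanner underlying Section~\ref{sec:doubling}, and the
way its edges are counted, are due to Gao, Guibas and Nguyen \cite{GGN04} and Chan, Gupta,
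Maggs and Zhou \cite{CGMZ16}. Replacing a net point by several nearby points is a standard
device for fault-tolerant spanners \cite{Sol14,CLNS15}.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:hst} proves the main theorem and
its bounded-degree variant, and Section~\ref{sec:doubling} treats doubling metrics.

\section{Preliminaries}\label{sec:pre}
Throughout, $n\ge2$ and $W$ is the weight of an MST of $X$. We write $\log$ for
$\log_2$, take logarithms inside asymptotic notation to be at least $1$, and let
$\tilde O(s)$ mean $O(s\log^{O(1)}s)$.

In a rooted tree with leaf set $X$, the word \emph{node} includes the leaves, and every
node counts as its own ancestor. For a node $x$, let $L(x)$ be the set of leaves in its
subtree, $n_x=|L(x)|$, $\deg(x)$ the number of its children, and $p(x)$ its parent.

\begin{definition}\label{def:hst}
A \emph{$k$-HST} is a rooted tree with leaf set $X$ and labels $\Gamma_x\ge0$ that vanish
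exactly at the leaves and satisfy $\Gamma_{p(x)}\ge k\Gamma_x$. Its metric is
$d(u,v)=\Gamma_{\lca(u,v)}$, where $\lca$ is the least common ancestor.
\end{definition}

A node with one child can be spliced out without changing the metric, so we assume that
every internal node of a $k$-HST has at least two children. The following standard bound
is also used in \cite{FGN24}.

\begin{claim}\label{clm:mst}
In a $k$-HST, $\sum_x(\deg(x)-1)\,\Gamma_x\le W$. Hence $\sum_x\deg(x)\,\Gamma_x\le2W$.
\end{claim}
\begin{proof}
For $t>0$, deleting the nodes of label greater than $t$ leaves
$1+\sum_{x:\Gamma_x>t}(\deg(x)-1)$ subtrees. Leaves of different subtrees are at distance
greater than $t$, so the MST has at least $\sum_{x:\Gamma_x>t}(\deg(x)-1)$ edges of weight
greater than $t$. Integrate over $t$.
\end{proof}

\begin{definition}
The \emph{doubling dimension} $\ddim$ of $(X,d)$ is the least number such that every ball
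is covered by at most $2^{\ddim}$ balls of half its radius.
\end{definition}

We will define $B^+$ from the random choices of the construction rather than from $H$
alone. This suffices for Definition~\ref{def:reliable}, since a smallest valid set for $H$
is no larger than ours.

\section{Light Reliable Spanner for $k$-HSTs}\label{sec:hst}

\begin{theorem}\label{thm:hst}
Let $\nu\in(0,1)$ and $k>1$. Every $n$-point $k$-HST has an oblivious $\nu$-reliable
$(2+\frac2{k-1})$-spanner of size at most $2\ell n=n\cdot\tilde O(\nu^{-1}\log\log n)$ and
lightness at most $2\ell^2=\tilde O(\nu^{-1}\log\log n)^2$.
\end{theorem}

\subsection{Construction}\label{sec:construction}
Order $X$ uniformly at random. The \emph{sample} $Z_x$ of a node $x$ consists of the first
$\min\{\ell,n_x\}$ points of $L(x)$. A point that has fewer than $\ell$ predecessors in a
set has fewer than $\ell$ in any subset, so
\begin{equation}\label{eq:nested}
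Z_x\cap L(y)\subseteq Z_y\qquad\text{whenever $x$ is an ancestor of $y$.}
\end{equation}
For every non-root node $x$, the spanner $H$ contains all edges $\{u,v\}$ with
$u\in Z_x$, $v\in Z_{p(x)}$ and $u\ne v$.

\paragraph{Defining the set $B^+$.} Given an attack $B$, call a node $x$ \emph{dead} if
$Z_x\subseteq B$, and let
\[
B^+=\bigcup_{x\text{ dead}}L(x).
\]
A leaf $u$ has $Z_u=\{u\}$, so $B\subseteq B^+$.

\subsection{Analysis}

\paragraph{Size Analysis.} The tree has fewer than $2n$ edges, and each contributes at most
$\ell^2$ edges to $H$. This is already the size bound of \cite{FGN24}. For the sharper
bound, we show that each point $u$ has at most $2\ell$ neighbors that precede it.

Let $y$ be the highest node with $u\in Z_y$. An edge $\{u,v\}$ of $H$ comes from a tree
edge with an endpoint on the path from $u$ to $y$. If this tree edge is $\{y,p(y)\}$, then
$v\in Z_y\cup Z_{p(y)}$. Otherwise it lies in the subtree of $y$, so $v\in L(y)$, and if
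$v$ precedes $u$ then $v\in Z_y$. Hence $H$ has at most $2\ell n$ edges.

\paragraph{Weight Analysis.} Each child of a node $x$ contributes at most $\ell^2$ edges of
weight at most $\Gamma_x$. By Claim~\ref{clm:mst},
$w(H)\le\ell^2\sum_x\deg(x)\,\Gamma_x\le2\ell^2W$.

\paragraph{Stretch Analysis.} Choose a point $s_x\in Z_x\setminus B$ for every node $x$
that is not dead. Let $u\notin B^+$, and let $u=x_0,x_1,\dots,x_m=x$ be the tree path to an
ancestor $x$. None of these nodes is dead. Consecutive points of
$u=s_{x_0},s_{x_1},\dots,s_{x_m}$ are equal or adjacent in $H\setminus B$, and the $j$-th
step has length at most $\Gamma_{x_j}\le k^{j-m}\Gamma_x$. Therefore
\begin{equation}\label{eq:climb}
d_{H\setminus B}(u,s_x)\le\frac{k}{k-1}\cdot\Gamma_x .
\end{equation}
For $u,v\notin B^+$, apply this to both points with $x=\lca(u,v)$. It gives
$d_{H\setminus B}(u,v)\le(2+\frac2{k-1})\cdot d(u,v)$.

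\paragraph{Reliability Analysis.} The definitions of $Z_x$ and $B^+$ make no use of the
labels, and neither does the next lemma. It allows nodes with a single child.

\begin{lemma}\label{lem:reliable}
For every rooted tree with leaf set $X$ and every $B\subseteq X$, we have
$\E\,|B^+|\le(1+\nu)|B|$.
\end{lemma}
\begin{proof}
Write $b_x=|B\cap L(x)|$. Call $x$ \emph{top} if it is dead and no other ancestor of $x$ is
dead, and \emph{saturated} if $n_x\le(1+\frac\nu2)b_x$. The sets $L(x)$ of the top nodes
partition $B^+$. As they are disjoint, the saturated ones contain at most
$(1+\frac\nu2)|B|$ points in total. Thus
\begin{equation}\label{eq:split}
\E\,|B^+|\le\Big(1+\frac\nu2\Big)|B|+\sum_{x\text{ unsaturated}}n_x\cdot\Pr[x\text{ is top}].
\end{equation}

\emph{An unsaturated node is rarely dead.} If such a node $x$ has $n_x\le\ell$, then
$Z_x=L(x)\not\subseteq B$. Otherwise $Z_x$ is a uniformly random $\ell$-subset of $L(x)$.
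In both cases
\begin{equation}\label{eq:dead}
n_x\cdot\Pr[x\text{ is dead}]\le n_x\Big(\frac{b_x}{n_x}\Big)^{\ell}
\le b_x\Big(1+\frac\nu2\Big)^{1-\ell}.
\end{equation}

\emph{A top node differs from its parent.} If $x$ is top and is not the root, then
$Z_{p(x)}\not\subseteq L(x)$, for otherwise \eqref{eq:nested} would give
$Z_{p(x)}\subseteq Z_x\subseteq B$. This event depends only on \emph{which positions} the
points of $L(x)$ occupy in the order of $L(p(x))$. Whether $x$ is dead depends only on the
order \emph{within} $L(x)$. So the two events are independent. Each of the first
$\min\{\ell,n_{p(x)}\}$ positions holds a point outside $L(x)$ with probability
$1-n_x/n_{p(x)}\le\ln(n_{p(x)}/n_x)$. By a union bound,
\begin{equation}\label{eq:top}
\Pr[x\text{ is top}]\le q_x\cdot\Pr[x\text{ is dead}],
\qquad\text{where } q_x=\ell\ln\frac{n_{p(x)}}{n_x}.
\end{equation}
This also holds for the root if we set $q_{\rm root}=1$.

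\emph{Summing up.} Over the ancestors of any leaf, the numbers $q_x$ telescope to
$1+\ell\ln n$. Hence $\sum_xb_xq_x=(1+\ell\ln n)|B|$. By \eqref{eq:dead} and
\eqref{eq:top}, the sum in \eqref{eq:split} is at most
\[
\Big(1+\frac\nu2\Big)^{1-\ell}(1+\ell\ln n)\,|B|
\le\frac{9\ln(en)}{\nu}\cdot e^{-\nu\ell/6}\,|B|\le\frac\nu2\,|B| .
\]
The first inequality uses $(1+\frac\nu2)^{1-\ell}\le\frac32e^{-\nu\ell/3}$ and
$\ell\le\frac6\nu e^{\nu\ell/6}$. The second is the choice of $\ell$ in \eqref{eq:ell}.
\end{proof}

This completes the proof of Theorem~\ref{thm:hst}.

\subsection{Improved Stretch for Bounded Degree}
As in \cite{FGN24}, joining siblings directly saves one of the two long edges.

\begin{theorem}\label{thm:degree}
Let $\nu\in(0,1)$ and $k>1$. Every $n$-point $k$-HST whose nodes have at most $\delta$
children has an oblivious $\nu$-reliable $(1+\frac2{k-1})$-spanner of size at most
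$(\delta+1)\ell n$ and lightness at most $(2+\frac\delta2)\ell^2$.
\end{theorem}
\begin{proof}
Add to $H$ all edges between $Z_y$ and $Z_{y'}$ for every two siblings $y,y'$, and keep the
same $B^+$.

In the size analysis, a new edge at $u$ either stays inside $L(y)$ or goes to the sample of
one of the at most $\delta-1$ siblings of $y$. So $u$ has at most $(\delta+1)\ell$
neighbors preceding it. By Claim~\ref{clm:mst}, the added weight is at most
$\ell^2\sum_x\binom{\deg(x)}2\Gamma_x\le\frac\delta2\ell^2W$.

For distinct $u,v\notin B^+$, let $y,y'$ be the children of $x=\lca(u,v)$ above $u$ and $v$.
The edge $\{s_y,s_{y'}\}$ and \eqref{eq:climb} give
\[
d_{H\setminus B}(u,v)\le\Gamma_x+\frac k{k-1}(\Gamma_y+\Gamma_{y'})
\le\Big(1+\frac2{k-1}\Big)\cdot d(u,v).\qedhere
\]
\end{proof}

\section{Light Reliable Spanner for Doubling Metrics}\label{sec:doubling}

\begin{theorem}\label{thm:doubling}
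Let $\nu\in(0,1)$ and $\eps\in(0,\frac12)$. Every $n$-point metric space of doubling
dimension $\ddim$ has an oblivious $\nu$-reliable $(1+\eps)$-spanner of size
$\eps^{-O(\ddim)}\cdot\ell n$ and lightness
$\eps^{-O(\ddim)}\cdot\ell^2\log n=\eps^{-O(\ddim)}\cdot\tilde O(\nu^{-2}\log n)$.
\end{theorem}

\subsection{Construction}
Scale the metric so that the smallest distance is $2$. Let $N_0=X$, and let $N_i$ be a
maximal subset of $N_{i-1}$ whose pairwise distances exceed $2^i$. Stop at the first index
$h$ with $|N_h|=1$.

The \emph{net-tree} has a node $(a,i)$ for each $0\le i\le h$ and $a\in N_i$, and we
identify $(u,0)$ with $u$. The parent of $(a,i-1)$ is $(a',i)$, where $a'$ is a point of
$N_i$ nearest to $a$. By maximality, $d(a,a')\le2^i$. So every leaf below $(a,i)$ is within
distance $2^{i+1}$ of $a$, and any two such leaves are within distance $4\cdot2^i$ of each
other.

Define the samples $Z_x$ and the set $B^+$ on this tree as in
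Section~\ref{sec:construction}, and put
\[
Y_i=\bigcup_{a\in N_i}Z_{(a,i)} .
\]
By \eqref{eq:nested}, $X=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_h$. Let
$\lambda=8+48/\eps$. For every $i$, the spanner $H$ joins every two points of $Y_i$ at
distance at most $\lambda2^i$.

\subsection{Analysis}

\paragraph{Size Analysis.} Let $t(u)$ be the largest $i$ with $u\in Y_i$. Assign each edge
to an endpoint with the smaller value of $t$. If $\{u,v\}$ is assigned to $u$ and $t=t(u)$,
then $v\in Y_t$ and $d(u,v)\le\lambda2^t$. Thus $v\in Z_{(a,t)}$ for some $a\in N_t$ in the
ball of radius $(\lambda+2)2^t$ around $u$.

Halving the radius $\lceil\log(2\lambda+4)\rceil$ times covers this ball by at most
$K=(4\lambda+8)^{\ddim}=\eps^{-O(\ddim)}$ balls of radius at most $2^{t-1}$. Each of them
contains at most one point of $N_t$. So at most $K\ell$ edges are assigned to $u$, and $H$
has at most $K\ell n$ edges.

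\paragraph{Weight Analysis.} The same assignment gives
$w(H)\le K\ell\lambda\sum_u2^{t(u)}$. To bound the sum, we first note that
\begin{equation}\label{eq:net}
2^i\,|N_i|\le2W\qquad\text{for }0\le i\le h .
\end{equation}
For $i<h$, a walk around the MST shortcuts to a tour of $N_i$ of length at most $2W$, and
each of its $|N_i|$ steps is longer than $2^i$. For $i=h$, any two points of $N_{h-1}$ show
that $2^{h-1}<W$.

The points with $2^{t(u)}\le W/n$ contribute at most $W$ to the sum. Every other point has
$W/n<2^{t(u)}\le2W$, which leaves at most $\log n+2$ values for $t(u)$. By \eqref{eq:net},
each value $i$ contributes at most $2^i|Y_i|\le2^i\ell|N_i|\le2\ell W$. Hence the lightness
is $O(K\lambda\ell^2\log n)$. This is $\eps^{-O(\ddim)}\ell^2\log n$, as $\ddim\ge1$ when
$n\ge2$.

\paragraph{Stretch Analysis.} For $u\notin B^+$, let $u_i\notin B$ be a point in the sample
of the level-$i$ ancestor of $u$, so that $u_0=u$. The points $u_{i-1}$ and $u_i$ both lie
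in $Y_{i-1}$, at distance at most $4\cdot2^i\le\lambda2^{i-1}$. They are therefore equal or
adjacent in $H\setminus B$, and
\[
d(u,u_i)\le4\cdot2^i,\qquad
d_{H\setminus B}(u,u_i)\le\sum_{j=1}^i4\cdot2^j\le8\cdot2^i .
\]
Take distinct $u,v\notin B^+$, let $D=d(u,v)$, and let $i\ge0$ be the least integer with
$D\le\frac{48}\eps2^i$. Since $D\le4\cdot2^h$, we have $i\le h$. If $i=0$, then $\{u,v\}$
is an edge of $H$. Otherwise $2^i<\eps D/24$. The points $u_i,v_i\in Y_i$ satisfy
$d(u_i,v_i)\le D+8\cdot2^i\le\lambda2^i$, so they too are equal or adjacent. Consequently,
\[
d_{H\setminus B}(u,v)\le8\cdot2^i+(D+8\cdot2^i)+8\cdot2^i\le(1+\eps)D .
\]

\paragraph{Reliability Analysis.} Lemma~\ref{lem:reliable}, applied to the net-tree, gives
$\E\,|B^+|\le(1+\nu)|B|$. This completes the proof of Theorem~\ref{thm:doubling}.

\end{document}
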